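# Vibration localization with optimal photon scaling in a quantum access network

Claude

*Autonomous unpublished manuscript*

## Abstract

A fiber network that distributes secret keys can also report where its fibers are disturbed. Present integrated networks take the position from transmitted light, and the 80 km access network of Liu *et al.* resolves 120 m at 100 Hz in this way. Here we prove that two-way forward sensing with free-running lasers has an error floor that no optical power removes. We then show that the echoes of two pulses containing $N$ photons locate a vibration with an error of order $1/N$. This holds for any laser linewidth, unknown scatterers and several simultaneous vibrations. No squeezed or entangled probe from the server, and no receiver, improves on it by more than a constant factor. With the loss, detector and average probe power of the 80 km network, a standard backscatter model gives a 99% error bound of 1.3–2.7 m for phase steps of at least 2 rad, at a key cost of 0.016%. All results are theoretical.

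## Introduction

Quantum access networks let one station share keys with many users [1,2]. Their fibers also respond to strain, so the same infrastructure can watch for earthquakes, excavation and tampering. Such a warning is useful only if it comes with a position.

There are two ways to obtain it. Forward sensing compares the arrival times of a phase disturbance at the two ends of the link [3]. Backscatter sensing times the Rayleigh echo of a pulse [4,5].

Integrated quantum systems have relied on transmitted light. A twin-field link located vibrations to about 1 km over 658 km [6]. Liu *et al.* [7] served eight users over 80 km at $1.88\times10^4$ bits per second on average. They reported resolutions of 120 m, 24 m and 8 m at 100 Hz, 1 kHz and 10 kHz. Xu *et al.* [8] reported 0.20 m for a source sensed at the nodes of a 10 km network, and regarded backscatter sensing as incompatible with the power levels of key distribution. A recent 30 km ring has errors of hundreds of meters [9].

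Without a quantum channel, meter-level precision has been reached over 131 km with shared lasers and a reference arm [10]. Backscatter has given about 0.4 m at 5 km [11]. Existing theory bounds the forward delay estimate under additive noise [12] and the phase sensitivity of the echo [13,14]. To our knowledge, it does not say how many photons a position costs.

In this paper, we answer that question up to a constant and use the answer to improve the network of Ref. [7]. We first derive the floor of its sensing method. We then treat the echo as a change-point problem, whose fast convergence is known in statistics [15,16] and whose version for strings of qubits is studied in Ref. [17]. Our contributions are the floor, an explicit error bound that allows for fading and laser noise, and a matching bound for arbitrary quantum probes.

## Results

### The network architecture

We keep the sidemode encoder, filter network and pilot tones of Ref. [7], and remove the users' backward probes. The server instead forms two identical pulses from its laser, with bandwidth $B$ and $N$ photons in total. It injects them after the filter network into the fiber under examination, separated by more than one round trip.

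The echoes go to the heterodyne detector that Ref. [7] already places at the server. The added hardware is a pulse source and a switch, shared by all users. The pilot still supplies the vibration waveform and can trigger the pulses, in the spirit of classical hybrid sensors [18]. The position is measured with one clock, so the ends need no timing synchronization for sensing.

### Secret key rate

Let $L$ be the fiber length and $c_g=2.04\times10^8$ m/s the group velocity. After each pulse, the symbols on that link are discarded for a time $t_g$ equal to the pulse duration plus $2L/c_g$. This covers the pulse and its doubly scattered light.

The pulses are independent of the key symbols, so an eavesdropper could have injected them herself. The security analysis of Ref. [7] therefore applies to the retained symbols, and any residual light enters their measured excess noise. For unchanged statistics and one pair per interval $T_r$, the key rate $K$ becomes

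$$K'=(1-2t_g/T_r)\,K. \tag{1}$$

At 80 km, $2t_g\simeq1.6$ ms. The loss is 0.16% for one pair per second and 0.016% for one pair every ten seconds.

### The floor of forward sensing

Let a vibration at distance $z$ from the server add a phase $v(t)$ on each pass. Without receiver noise and frequency offsets, the two records of Ref. [7] are

$$\begin{aligned}\Theta_S(t)&=\phi_U(t-\tau)-\phi_S(t)+v(t-\tau_S),\\ \Theta_U(t)&=\phi_S(t-\tau)-\phi_U(t)+v(t-\tau_U).\end{aligned}\tag{2}$$

Here $\tau_S=z/c_g$, $\tau=L/c_g$ and $\tau_U=\tau-\tau_S$. The laser phases $\phi_S,\phi_U$ are independent Wiener processes with increment variance $2\pi\Delta\nu|t|$ and uniform initial phases. If the terminals have no other phase reference, every probe state and measurement depends on $z$ only through Eq. (2). We write $Q$ for the standard normal tail probability.

**Theorem 1.** *Let $v$ be square integrable with spectrum in $|\omega|\le\pi/(2\tau)$, and let $z+2d\le L$. There is a waveform $v'$, given by Eq. (11), such that every estimator based on Eq. (2) errs by at least $d$ with probability at least*

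$$Q(d/d_F),\qquad d_F=c_g\sqrt{\frac{2\pi\Delta\nu}{\int\ddot v^2\,dt}}, \tag{3}$$

*for at least one of the vibrations $(z,v)$ and $(z+2d,v')$.*

At 80 km this covers frequencies up to 637 Hz. For a narrowband burst of amplitude $A$, frequency $f$ and duration $T$, we have $\int\ddot v^2dt\simeq(2\pi f)^4A^2T/2$.

With $\Delta\nu=100$ Hz, $f=100$ Hz, $A=1$ rad and $T=1$ s, Eq. (3) gives $d_F=18$ km at any power. This does not conflict with the 120 m of Ref. [7], because $d_F\propto1/A$ and the text of Ref. [7] does not state $A$.

### Vibration sensing with two echoes

Let $\varrho(z)$ be the backscatter per launched photon and per meter, including the round-trip loss. It is nonincreasing, with far-end value $\varrho_L$. We divide the fiber into cells of length $\ell=c_g/(2B)$ and use the scalar Gaussian model of Rayleigh scattering [19]. The normalized heterodyne outputs of cell $j$ are

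$$y_{1j}=\sqrt{n_j/2}\;r_j+w_{1j},\qquad y_{2j}=\sqrt{n_j/2}\;r_je^{i\varphi_j}+w_{2j}. \tag{4}$$

The unknown reflections $r_j$ and the noises $w_{mj}$ are independent standard complex Gaussians. The detected photon number is $n_j=\eta N\varrho\ell$, where $\eta$ includes electronic noise.

The phase $\varphi_j$ is the change of the round-trip phase between the pulses, and is independent of $r$ and $w$. It drifts along the fiber because of laser noise and the environment. At a vibration it jumps by twice the change of $v$ between the pulses.

The server fixes a block size $M$ and a smallest step of interest $\psi_0\le\pi$, and proceeds as follows.

1. It forms $x_j=y_{2j}\bar y_{1j}$. For each block $q$ of $M$ cells it computes $\alpha_q=\arg\sum_{j\in q}x_j$. Such weighted sums are a known remedy for fading [20].
2. Block $q$ is *flagged* if $\alpha_q$ and $\alpha_{q+3}$ are at least $\psi_0/2$ apart on the circle. It *triggers* if it is flagged and the four preceding blocks are not.
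3. For each trigger it sets $g=e^{i\alpha_{q+5}}-e^{i\alpha_q}$. It reports the cell boundary, within blocks $q+1$ to $q+4$ and including their ends, at which the running sum of $\mathrm{Re}(x_j\bar g)$ is smallest.

Consider a vibration confined to at most $M$ consecutive cells, the first of which lies in block $b$. The outputs of these cells may be arbitrary. We call it an *isolated step* of size $\psi\in(0,\pi]$ and spread $\delta$ if the following holds in blocks $b-7$ to $b+4$. The phases before it lie in an interval $[\varphi_0,\varphi_0+\delta]$, and the phases after it lie in that interval shifted by $+\psi$ or $-\psi$. Nothing is assumed about the phases in the rest of the fiber.

For $n_j\ge n$, define

$$C(x)=\ln\left[1+\frac{n^2\sin^2x}{4(1+n)}\right]. \tag{5}$$

**Theorem 2.** *Let $\theta>0$, $\delta+2\theta\le\psi_0/2$, and let $k\ge1$ be an integer. Consider an isolated step with $\psi\ge\psi_0$. Except with probability at most*

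$$20\,e^{-MC(\theta)}+4\,e^{-kC(\psi/2-\theta-\delta)}, \tag{6}$$

*exactly one of the blocks $b-3,\dots,b+1$ triggers, and its report lies within $(k-1)\ell$ of the vibrating cells. A point vibration is thus located to within $k\ell$.*

*If the phases in blocks $q$ to $q+3$ lie in an interval of length $\delta$, block $q$ triggers with probability at most $4e^{-MC(\theta)}$.*

The theorem applies separately to any number of isolated steps.

Now put $D=4\sin^2(\psi/4)$ and increase $B$ with $N$ so that $n=3$ at the far end. For every fixed linewidth, every continuous background and all sufficiently large $N$, the error for a point vibration obeys

$$d\le\frac{30\ln(12/p)}{\eta N\varrho_LD} \tag{7}$$

with probability at least $1-p$ (see Methods). The floor of Eq. (3) is gone, and the error falls as $1/N$.

For a tone with $A\le\pi/4$, pulses at a crest and a trough give $\psi=4A$. Pulses an odd number of half periods apart, with a random start, give at least half this step with probability $2/3$. A pair that produces no report can be repeated.

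### The quantum limit

We now let the server launch any state of mean photon number $N$, possibly entangled with a system it retains. The state is chosen without knowledge of the individual scatterers. The receivers have perfect lasers, are told the scatterers, and may jointly measure the echo and the transmitted light.

Suppose that at most a fraction $\Lambda<1/3$ of the light in any launched mode reaches them. Let $|v|\le A$ and $|\dot v|\le V$. Put $D=4\sin^2(\min\{A,\pi/2\})$, which agrees with the earlier definition when $\psi=4A$, and put $P_b=\int_z^L\varrho\,d\zeta$.

**Theorem 3.** *Every such scheme errs by at least $d$ with probability at least*

$$\frac14\exp\left[-\frac{N}{1-3\Lambda}\left(2\varrho(z)Dd+\frac{16P_bV^2d^2}{c_g^2}\right)\right], \tag{8}$$

*either for the vibration at $z$ or for the same vibration, delayed by $2d/c_g$, at $z+2d$.*

The second term is negligible for large $N$. Confidence $1-p$ near the far end then requires

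$$d\ge[1-o(1)]\,\frac{(1-3\Lambda)\ln(1/4p)}{2N\varrho_LD}. \tag{9}$$

Equations (7) and (9) agree in their dependence on photon number, distance, vibration strength (for $A\le\pi/4$) and confidence. For small $p$ and $\Lambda$ their ratio is about $60/\eta$. Two laser pulses and heterodyne detection therefore have the optimal scaling.

### Performance in the 80 km network

From Ref. [7] we take $\Delta\nu=100$ Hz, a one-way transmittance of 0.024 at 80 km, and the least favorable efficiency $\eta=0.45/1.15\simeq0.39$. We assume the server's detector has this efficiency. At 10 km we use a transmittance of 0.63.

Standard fiber returns $-82$ dB of a 1 ns pulse [21], so $\varrho(0)=6.2\times10^{-8}\ \mathrm{m^{-1}}$. The $-43$ dBm probe of Ref. [7] spends 50 nJ, or $3.9\times10^{11}$ photons, per second.

**Table I.** Error bounds at 99% confidence for a point vibration, with $\psi_0=2$ rad. The energy is that of both pulses. Each row includes laser noise and 0.05 rad of other background variation.

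| $L$ | Energy | $B$ | $n$ | $M$ | $\delta$ | $\theta$ | Error, $\psi\ge2$ | Error, $\psi=\pi$ |
|---|---|---|---|---|---|---|---|---|
| 80 km | 50 nJ | 50 MHz | 11 | 60 | 0.50 | 0.25 | 105 m | 19 m |
| 80 km | 500 nJ | 500 MHz | 11 | 120 | 0.27 | 0.19 | 2.7 m | 1.3 m |
| 10 km | 50 nJ | 1.5 GHz | 250 | 16 | 0.10 | 0.13 | 0.14 m | 0.14 m |

The second row, repeated every ten seconds, has the average power of the original probe. Its bounds are more than 40 times below the 120 m reported at 100 Hz, and also below the 8 m reported at 10 kHz. They hold everywhere except within about 200 m of the ends. The third row is below the 0.20 m of Ref. [8], although that figure refers to a different sensing geometry.

The vibration frequency enters only through the requirement that the phase be nearly constant during a pulse and across the twelve blocks. The returning echo crosses the vibration at a time that depends on the cell, which adds at most $10VM/B$ to the spread. In the second row this is within the allowance for $V\le2\times10^4$ rad/s. Faster vibrations need pulses near their turning points or a larger $\delta$.

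Some dedicated probe is necessary. One second of key symbols contains $2.9\times10^7$ photons. With $\Lambda=0.05$, Eq. (8) shows that they cannot locate a slow vibration near the far end to 250 m at 99% confidence.

### Discussion

Table I gives consequences of Eq. (4), not measurements. That model neglects polarization fading, phase changes within a pulse or cell, and correlations between cells.

A rectangular pulse of duration $1/(2B)$, with every second matched-filter sample kept, makes the cells exactly independent at one third of the photon number. This changes only the constant in Eq. (7). Table I uses the full photon number, as for a compressed chirp with negligible sidelobes.

The exponent of Theorem 3 is sharp for weak vibrations and small $\Lambda$. Suppose the first echo could be stored without loss and the upstream phase were known. Interfering the two echoes would leave one port dark for all upstream cells. Each downstream cell would give no click with probability $[1+n\sin^2(\psi/2)]^{-1}$.

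For small cells, reporting the first click minus $d$ then fails with probability $\exp[-2dN\varrho\sin^2(\psi/2)]$. Since $\sin^2(\psi/2)/D\to1$ as $\psi\to0$, this matches the exponent of Eq. (8). Approaching it with a practical receiver remains open, as does the use of probes adapted to previously measured scatterers.

In conclusion, we have replaced the laser-limited localization of an integrated quantum access network by a method whose error is inversely proportional to the probe energy. It handles several vibrations, needs no sensing probe at the users, and leaves the key rate almost unchanged. Its photon scaling is the best that quantum mechanics permits in this setting.

## Methods

### The laser-noise floor

We show that moving the vibration can be hidden in small shifts $\chi_S,\chi_U$ of the laser phases. Put $s=2d/c_g$, $\tau_S'=\tau_S+s$ and $\tau_U'=\tau_U-s$. For $X=S,U$, write $c_X=\cos\omega\tau_X'$ and $s_X=\sin\omega\tau_X'$.

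The records for $(z+2d,v')$ with shifted lasers equal those for $(z,v)$ if the Fourier transforms satisfy

$$\begin{aligned}\hat\chi_Ue^{-i\omega\tau_U'}-\hat\chi_Se^{i\omega\tau_S'}+\hat v'&=\hat v\,e^{i\omega s},\\ \hat\chi_Se^{-i\omega\tau_S'}-\hat\chi_Ue^{i\omega\tau_U'}+\hat v'&=\hat v\,e^{-i\omega s}.\end{aligned}\tag{10}$$

With $h=\hat v\sin(\omega s)/(c_S^2+c_U^2)$, a solution that is real in the time domain is

$$\hat\chi_S=-ic_Sh,\qquad\hat\chi_U=ic_Uh,\qquad\hat v'=\hat v\cos\omega s+(c_Ss_S-c_Us_U)h. \tag{11}$$

For $|\omega|\tau\le\pi/2$,

$$c_S^2+c_U^2=1+\cos\omega\tau\,\cos\omega(\tau_S'-\tau_U')\ge1.$$

In particular, $|\hat v'-\hat v|\le\tfrac12(|\omega|s+\omega^2s^2)|\hat v|$, so the two waveforms are close when $|\omega|s$ is small.

Distinguishing the two vibrations is thus at least as hard as distinguishing shifted from unshifted laser phases. Constant shifts are absorbed by the uniform initial phases. By the Cameron–Martin theorem [22], the least average error probability of that test is $Q(\mu/2)$, where

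$$\mu^2=\frac{\int(\dot\chi_S^2+\dot\chi_U^2)\,dt}{2\pi\Delta\nu}\le\frac{s^2\int\ddot v^2dt}{2\pi\Delta\nu}=\frac{4d^2}{d_F^2}.$$

The inequality uses Parseval's identity and $|\sin\omega s|\le|\omega|s$. An estimate cannot be closer than $d$ to both positions, which proves Theorem 1.

### The error of the two-echo estimator

We condition on the phases throughout.

**One cell.** For a fixed angle $\beta$, put $\xi_j=2\,\mathrm{Im}(x_je^{-i\beta})$. This is a Hermitian form in $(y_{1j},y_{2j})$ with eigenvalues $\pm1$ and mean $n_j\sin(\varphi_j-\beta)$. The covariance of that pair has determinant $1+n_j$. The Gaussian integral gives

$$\mathbb E\,e^{-\lambda\xi_j}=\left[1+\lambda n_j\sin(\varphi_j-\beta)-\lambda^2(1+n_j)\right]^{-1} \tag{12}$$

whenever $\lambda>0$ and the bracket is positive.

Suppose $\sin(\varphi_j-\beta)\ge\sin x>0$, and take $\lambda=n\sin x/[2(1+n)]$. The bracket increases with $n_j$ because $\lambda<\sin x$, so it is at least $e^{C(x)}$.

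For a sequence of such cells, $\exp[mC(x)-\lambda\sum_{j\le m}\xi_j]$ is a nonnegative supermartingale starting at 1. Its maximal inequality gives

$$\Pr\Big[\textstyle\sum_{j\le m}\xi_j\le0\text{ for some }m\ge k\Big]\le e^{-kC(x)}. \tag{13}$$

The same bound holds with all signs reversed.

**Block phases.** Suppose a block has its phases in $[\varphi_0,\varphi_0+\delta]$. Apply Eq. (13) with $x=\theta$ at $\beta=\varphi_0-\theta$, and its reversed form at $\beta=\varphi_0+\delta+\theta$. This is allowed because $\delta+2\theta\le\pi/2$.

Except with probability $2e^{-MC(\theta)}$, the block sum lies in both corresponding half-planes. Then

$$\alpha_q\in(\varphi_0-\theta,\ \varphi_0+\delta+\theta). \tag{14}$$

Two blocks satisfying Eq. (14) differ by less than $\psi_0/2$. This proves the last statement of Theorem 2.

**The trigger.** The procedure is invariant under complex conjugation, so we may take the step to be $+\psi$. The vibrating cells lie in blocks $b$ and $b+1$.

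Except with probability $20e^{-MC(\theta)}$, Eq. (14) holds for the seven blocks $b-7,\dots,b-1$, and its shift by $\psi$ holds for the three blocks $b+2,b+3,b+4$. Blocks $b-7,\dots,b-4$ are then unflagged. Block $b-1$ is flagged, because $\alpha_{b+2}-\alpha_{b-1}$ lies between $\psi_0/2$ and $\pi+\psi_0/2$.

The first flagged block $q$ in this range therefore belongs to $\{b-3,b-2,b-1\}$. It triggers and suppresses all later triggers through $b+1$. Its reference blocks $q$ and $q+5$ are among the ten blocks above, on opposite sides of the step. Its search region contains the step.

**The report.** We have

$$g=2i\sin\frac{\alpha_{q+5}-\alpha_q}{2}\,e^{i\beta},\qquad\beta=\frac{\alpha_{q+5}+\alpha_q}{2},$$

and the sine is positive. Hence $\mathrm{Re}(x_j\bar g)$ is a fixed positive multiple of $\xi_j$ at this $\beta$.

The angle $\beta$ depends on the data, but it lies in the fixed interval

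$$I=[\varphi_0+\psi/2-\theta,\ \varphi_0+\psi/2+\delta+\theta].$$

For every angle in $I$, the cells after the step have $\sin(\varphi_j-\beta)\ge\sin(\psi/2-\theta-\delta)$. The cells before it satisfy the same inequality for $\sin(\beta-\varphi_j)$.

If the report lies $k$ or more cells beyond the step, the sum of $\xi_j$ from the end of the step to the report is nonpositive. Since $I$ is shorter than $\pi$, $e^{i\beta}$ is a nonnegative combination of the two endpoint directions. The sum is therefore nonpositive at one of the endpoints as well.

Equation (13) bounds this event by $2e^{-kC(\psi/2-\theta-\delta)}$. No independence between $\beta$ and the cells is needed. The other side contributes the same amount, which proves Eq. (6).

**Laser noise.** The two echoes sample the server's laser in disjoint time intervals. Its contribution to $\varphi_j$ is thus a Wiener process in $j$, with variance $4\pi\Delta\nu/B$ per cell. Across twelve blocks the variance is

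$$\sigma^2=48\pi\Delta\nu M/B. \tag{15}$$

The range of this process exceeds $u\sigma$ with probability at most $8\sum_{m\ge1}(-1)^{m-1}mQ(mu)$ [23]. For $u\ge1$ the terms decrease in size, so this is at most $8Q(u)$.

**Scaling.** Take $\ell=3/(\eta N\varrho_L)$, $\theta=\delta=\psi_0/8$ and

$$M=\left\lceil\frac{\ln(60/p)}{C(\theta)}\right\rceil,\qquad k=\left\lceil\frac{\ln(12/p)}{C(\psi/4)}\right\rceil.$$

Each term of Eq. (6) is at most $p/3$. As $N$ grows, $M$ stays fixed and both $12M\ell$ and $\sigma$ vanish. The spread therefore exceeds $\delta$ with probability below $p/3$ for large $N$.

Concavity of the logarithm gives $C(\psi/4)\ge(D/4)\ln(25/16)$ at $n=3$. Using $D\le2$,

$$k\ell\le\frac{6+27\ln(12/p)}{\eta N\varrho_LD},$$

which implies Eq. (7).

### The bound for arbitrary probes

We bound the output fidelity by choosing purifications of the two channels, as in Refs. [24,25]. Here the channels mix many modes and need not commute.

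**Lemma.** *Let $S,S'$ be the one-photon transfer operators of two passive linear channels with vacuum environments. Suppose $\|S\|^2,\|S'\|^2\le\Lambda<1/3$, and put $G=(S-S')^\dagger(S-S')$. For any probe with one-photon density operator $\gamma$, whose trace is the mean photon number, the root fidelity of the outputs obeys*

$$F^2\ge\exp\left[-\frac{\mathrm{tr}(G\gamma)}{1-3\Lambda}\right]. \tag{16}$$

*Proof.* Put $P=1-G/[2(1-\Lambda)]$ and

$$H=\begin{pmatrix}1-S^\dagger S&P-S^\dagger S'\\P-S'^\dagger S&1-S'^\dagger S'\end{pmatrix}.$$

On the vector $(a+e,\,a-e)$, its quadratic form equals

$$2\langle a,(1+P)a\rangle+2\langle e,(1-P)e\rangle-\|(S+S')a+(S-S')e\|^2.$$

The last squared norm is at most $\|(S+S')a\|^2/\Lambda+\langle e,Ge\rangle/(1-\Lambda)$. Also $(S+S')^\dagger(S+S')\le4\Lambda-G$. The form is thus at least $[\Lambda^{-1}-(1-\Lambda)^{-1}]\langle a,Ga\rangle\ge0$.

Consequently $H$ is the Gram operator of two maps $E,E'$. The maps $W=S\oplus E$ and $W'=S'\oplus E'$ are isometric dilations of the channels, with $W^\dagger W'=P$.

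Since $G\le4\Lambda$, we have $P\ge(1-3\Lambda)/(1-\Lambda)>0$. This gives $-\ln P\le G/[2(1-3\Lambda)]$.

Purify the probe to $|\Psi\rangle$, and let $\Gamma$ denote second quantization. The states $\Gamma(W)|\Psi\rangle$ and $\Gamma(W')|\Psi\rangle$ purify the outputs. Uhlmann's theorem and Jensen's inequality give

$$F\ge\langle\Psi|\Gamma(P)|\Psi\rangle\ge\exp[\mathrm{tr}(\gamma\ln P)].$$

Equation (16) follows. ∎

In the single-scattering model, a band-limited input $u(t)$ has the echo

$$\int r(\zeta)\,e^{i\Phi(\zeta,t)}\,u(t-2\zeta/c_g)\,d\zeta,\qquad\mathbb E[r(\zeta)\bar r(\zeta')]=\varrho(\zeta)\delta(\zeta-\zeta').$$

The phase $\Phi$ is zero for $\zeta<z$. For $\zeta>z$ it is $v(t-(2\zeta-z)/c_g)+v(t-z/c_g)$.

Move the vibration to $z+2d$ and delay it by $2d/c_g$. The transmitted light is unchanged, and so is the echo from $\zeta<z$. Between the two positions, the phase factor changes by at most $\sqrt D$ in modulus. Beyond them, only the return pass changes, by at most $4Vd/c_g$. Averaging over the scatterers gives

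$$\mathbb E\,G\le2\varrho(z)Dd+16P_bV^2d^2/c_g^2. \tag{17}$$

For each realization of the scatterers, any test between the two outputs has average error at least $(1-\sqrt{1-F^2})/2\ge F^2/4$ [26]. The probe is independent of that realization. Equations (16) and (17) and Jensen's inequality therefore give Eq. (8), proving Theorem 3.

A Gaussian ensemble violates the norm hypothesis with some probability $p_0$. Conditioning on the complement multiplies Eq. (8) by $1-p_0$ and its exponent by $(1-p_0)^{-1}$.

### Evaluation of Table I

The total failure probability is at most Eq. (6) plus $8Q[(\delta-0.05)/\sigma]$. The three rows give the following values. Paired entries refer to $\psi=2$ and $\psi=\pi$.

| Row | $\ell$ (m) | $\sigma$ | Laser term | $MC(\theta)$ | $C(\psi/2-\theta-\delta)$ | $k$ |
|---|---|---|---|---|---|---|
| 1 | 2.04 | 0.1345 | $3.3\times10^{-3}$ | 8.6 | 0.1435, 0.854 | 51, 9 |
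| 2 | 0.204 | 0.0602 | $1.1\times10^{-3}$ | 10.3 | 0.510, 1.106 | 13, 6 |
| 3 | 0.068 | 0.0127 | $4\times10^{-4}$ | 11.4 | 3.43, 4.09 | 2, 2 |

In every case the three contributions sum to less than $10^{-2}$.

For false reports only four blocks matter, so $\sigma$ is replaced by $\sigma/\sqrt3$. We use $(\delta,\theta)=(0.40,0.30)$ in the first row and $(0.30,0.35)$ in the others. A union bound over the quiet parts of the fiber then gives a false-report probability per pulse pair below 0.04 and $10^{-7}$, respectively.

**Data availability.** No experimental or simulated data were produced. Figures quoted from Ref. [7] are those of its March 2024 arXiv version.
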